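\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{metatheorem}[theorem]{``Theorem''}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathsf A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\kk}{\kappa}
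\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf 1}
\newcommand{\uloc}{\mathrm{ul}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Blowup and triviality for stochastic NLW and NLH]
{Instantaneous blowup and triviality for the stochastic
nonlinear wave and heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quadratic stochastic nonlinear wave equation (SNLW) and heat
equation (SNLH) on $\T^2$, driven by $\al$ derivatives of a space-time white
noise. Oh and Okamoto showed that the renormalized approximations converge for
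$\al<\frac12$ and $\al<1$, respectively, and that the second Picard iterate
diverges otherwise. We study the approximating solutions themselves in the whole
complementary range, without weakening the noise.
(i)~For SNLW with $\al\ge\frac12$, the Wick renormalized solutions blow up
instantaneously. We determine their lifespan up to a constant factor; its
exponent changes at $\al=\frac52$. No other additive or mass counterterm restores
well-posedness.
(ii)~For SNLH with $\al\ge1$, no additive renormalization constant produces a
limit, even locally as a space-time distribution. If a mass renormalization is
also allowed, then every limit in probability is deterministic and every limit in
law is independent of the noise. The proof of (ii) is non-perturbative and rests
on the concavity of the solution as a function of the noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

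\subsection{Singular stochastic PDEs beyond variance blowup}

This paper concerns the regularized stochastic nonlinear wave equation (SNLW) on
$\T^2=(\R/2\pi\Z)^2$:
\begin{equation}\label{SNLW}
\begin{cases}
\dt^2u_N+(1-\Delta)u_N+u_N^2+b_Nu_N-c_N=\jb{\nabla}^\al\pi_N\xi\\
(u_N,\dt u_N)|_{t=0}=(u_0,u_1),
\end{cases}
\end{equation}
and the regularized stochastic nonlinear heat equation (SNLH):
\begin{equation}\label{SNLH}
\begin{cases}
\dt u_N+(1-\Delta)u_N+u_N^2+b_Nu_N-c_N=\jb{\nabla}^\al\pi_N\xi\\
u_N|_{t=0}=u_0.
\end{cases}
\end{equation}
Here $\xi$ is a space-time white noise, $\jb{\nabla}=\sqrt{1-\Delta}$, $\pi_N$ is
the projection onto the frequencies $\{|n|\le N\}$, and $b_N,c_N$ are
counterterms. We write $T_N$ for the maximal existence time of $u_N$. In the Wick
renormalization, $b_N=0$ and $c_N$ is the variance of the stochastic convolution.

Set $\al_*=\frac12$ for SNLW and $\al_*=1$ for SNLH. For $0<\al<\al_*$, the Wick
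renormalized solutions converge almost surely in $C([0,T];\D'(\T^2))$ for some
random $T>0$; see Oh and Okamoto \cite[Theorems 1.3 and 1.10]{OO} and, in the wave
case, Deya \cite{Deya1}. For $\al\ge\al_*$, it is shown in \cite{OO} that the
variance of the second Picard iterate diverges; see also \cite{Deya2}. This
\emph{variance blowup} rules out the usual expansions. As acknowledged in
\cite{OO}, it does not rule out convergence of $u_N$, since the rest of the
solution might cancel the divergence.

Later work has followed an idea of Hairer \cite{Hairer}. One multiplies the noise
by a constant tending to $0$, chosen so that the divergent term converges in law
to a new Gaussian noise; see \cite{GT,GH,LLOT}. The closest result to ours is due
to Li, Li, Liu, Oh, and Tzvetkov \cite{LLLOT}. For the quadratic wave equation on
$\T^2$ with $\al\ge\frac12$ and random data of vanishing amplitude, they prove
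convergence in law to a stochastic wave equation whose solution blows up at a
positive finite time. They also indicate the analogue for SNLW. Oh and Tzvetkov
\cite{OT} interpret such results as ill-posedness, in the sense that continuity
fails as the amplitude tends to $0$.

In all these works the randomness is weakened. To our knowledge, it has remained
open whether the solutions to \eqref{SNLW} or \eqref{SNLH}, with the noise at its
original strength, can have a non-trivial limit for some $\al\ge\al_*$. Our answer
can be summarized as follows.

\begin{metatheorem}
\textup{(i)} Let $\al\ge\frac12$. The Wick renormalized solutions to \eqref{SNLW}
blow up at times $T_N$ tending to $0$ in probability. No constants $b_N$ and
functions $c_N(t)$ make $u_N$ converge in $C([0,T];\D'(\T^2))$ when $u_0$ is
non-constant.

\smallskip\noindent
\textup{(ii)} Let $\al\ge1$. No constants $b_N,c_N$ make the solutions to
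\eqref{SNLH} converge to a space-time distribution that depends on the noise. If
$b_N=0$, there is no limit at all.
\end{metatheorem}

The precise statements are Theorems \ref{THM:life}, \ref{THM:wave},
and~\ref{THM:heat}. Together with \cite{OO}, they show that $\al_*$ is the
threshold for the equations, and not only for a method of solving them. There is
no upper bound on $\al$, so the scaling-supercritical ranges are included.

\subsection{Stochastic nonlinear wave equation}

Fix $(u_0,u_1)\in\HH^s=H^s(\T^2)\times H^{s-1}(\T^2)$ with $s>\frac12$. For
$0<r<1$, Sobolev's inequality gives
$\|fg\|_{H^{r-1}}\les\|f\|_{L^2}\|g\|_{H^r}$. Hence, for fixed $N$, \eqref{SNLW}
has a unique maximal solution in $\HH^r$ for $0<r<\min(s,1)$, the time $T_N$ does
not depend on $r$, and $\|u_N(t)\|_{L^2}$ is unbounded on $[0,T_N)$ if
$T_N<\infty$.

Let $\sigma_N(t)$ be the Wick counterterm of \cite{OO}, namely the variance of the
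solution to $(\dt^2+1-\Delta)Z_N=\jb{\nabla}^\al\pi_N\xi$ with zero data. Set
\[
A_N=\begin{cases}(\log N)^{\frac12},&\al=\frac12,\\
N^{2\al-1},&\al>\frac12,\end{cases}
\qquad\quad
\tau_N=\begin{cases}(A_N^2\log A_N)^{-\frac18},&\frac12\le\al<\frac52,\\
(N^{2\al+2}\log N)^{-\frac17},&\al\ge\frac52.\end{cases}
\]

\begin{theorem}[instantaneous blowup]\label{THM:life}
Let $\al\ge\frac12$, $b_N=0$, and $c_N=\sigma_N$. There is $C=C(\al,s)\ge1$ such
that
\[
\lim_{N\to\infty}\PP\big(C^{-1}\tau_N\le T_N\le C\tau_N\big)=1.
\]
The upper bound on $T_N$ also holds for any counterterm $c_N(t)\le\sigma_N(t)$.
\end{theorem}

Thus $T_N\sim(\log N\log\log N)^{-\frac18}$ at $\al=\frac12$, and
$T_N\sim N^{-\frac{2\al-1}4}(\log N)^{-\frac18}$ for $\frac12<\al<\frac52$. The
transition value $\frac52$ is the critical value for the hyperbolic scaling,
computed in a footnote to \cite[Remark 1.12]{OO}.

A larger counterterm can prevent the blowup, but it does not lead to a limit. Set
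$t_N=A_N^{-\frac13}$ for $\frac12\le\al<2$ and $t_N=N^{-\frac{2\al+1}5}$ for
$\al\ge2$.

\begin{theorem}[arbitrary counterterms]\label{THM:wave}
Let $\al\ge\frac12$ and $b_N\in\R$. Let $c_N=c_N(t)$ be any random, not necessarily
adapted, locally integrable function on $[0,\infty)$. Fix
$n_0\in\Z^2\setminus\{0\}$ and $T,R>0$, and set
$E_N=\{T_N>T,\ \sup_{t\le T}|\ft u_N(0,t)|\le R\}$.

\smallskip\noindent
\textup{(i)} If $b_Nt_N^2\to0$, in particular if $b_N=0$, then
\[
\lim_{N\to\infty}\PP\Big(E_N\cap\Big\{\sup_{t\le T}|\ft u_N(n_0,t)|\le R\Big\}\Big)=0.
\]
\textup{(ii)} Suppose that $\ft u_0(n_0)\ne0$. Then, for arbitrary $b_N$ and every
$\eps>0$,
\[
\limsup_{N\to\infty}
\PP\Big(E_N\cap\Big\{\sup_{t\le T}|\ft u_N(n_0,t)-\ft u_0(n_0)|\le\eps\Big\}\Big)
\le\frac{C\eps}{|\ft u_0(n_0)|}
\]
with an absolute constant $C$.
\end{theorem}

Suppose that a subsequence of $u_N$ converges in $C([0,T'];\D'(\T^2))$, with a
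random $T'>0$, on an event of probability $p>0$. The limit is continuous at $t=0$.
Hence, given $\eps$, we can take $T$ small and $R$ large so that both probabilities
above exceed $\frac p2$ along the subsequence. Such convergence is therefore
impossible in either case (i) or (ii). The same reasoning applies to convergence
in law.

Let us explain the time $\tau_N$ when $\al<\frac52$. We zoom in to a space-time
scale $\ell$ and denote the rescaled stochastic convolution by $Z$. Its Wick square
behaves like a Gaussian field of size $a=\ell^4A_N$, weakly correlated across the
$\ell^{-2}$ unit cells. The largest local average is of order
$a\sqrt{\log(1/\ell)}$, which is of order one when $\ell\sim\tau_N$. At this scale
$Z$ is small in $\CC^{-\frac12-}$ for every $\al<\frac52$. We can then handle the
product of $Z$ with $v=u-Z$ by the paracontrolled operators of Gubinelli, Koch, and
Oh \cite{GKO} and the multilinear smoothing of \cite{OO}. These tools were first
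applied to the present equation at this regularity in \cite{LLLOT}. We need them in
uniformly local spaces on a large torus, with Gaussian tails.

Perturbation theory can only show that $v$ becomes large. It loses control of $Zv$
long before $u^2$ overcomes the counterterm. To obtain actual blowup, we use the
test function method \cite{Zhang}, which is applied in \cite{LLLOT} to the limiting
equation, where $Z$ is absent. In the spirit of \cite{YZ}, we absorb the potential
$2Z$ into the test function. The main point is that this random test function is
\emph{pointwise} positive, although $\|Z\|_{L^\infty}$ diverges
(Lemma~\ref{LEM:pos}).

\begin{remark}
We do not prove that $T_N/\tau_N$ converges. Some assumption on the data is needed
to exclude convergence for general $b_N$: with zero data and $c_N=0$, we have
$u_N\to0$ if $b_N\to\infty$ fast enough. We do not classify the limits that arise
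for constant $u_0$ and a large mass.
\end{remark}

\subsection{Stochastic nonlinear heat equation}

For \eqref{SNLH}, we allow arbitrary deterministic data in the H\"older--Besov
space $\CC^s(\T^2)$, $s>-1$, which may depend on $N$. The solution is continuous for
$0<t<T_N$, and $T_N$ is the blowup time of its $L^\infty$-norm. We assume one of
the following:
\begin{itemize}
\item[(a)] $b_N$ and $c_N$ are arbitrary real constants;
\item[(b)] $b_N$ and $c_N$ are deterministic smooth functions of $(t,x)$ with
$b_N\ge-N^\al$ and $c_N\ge-N^{2\al}$.
\end{itemize}
We work on the canonical probability space of $\xi$.

\begin{theorem}[triviality]\label{THM:heat}
Let $\al\ge1$, $T>0$, and $Q_T=(0,T)\times\T^2$. Assume \textup{(a)} or
\textup{(b)}.

\smallskip\noindent
\textup{(i)} Suppose that $b_N$ is bounded above uniformly in $N$. Then, for every
non-negative $\phi\in C_c^\infty(Q_T)\setminus\{0\}$ and every $R>0$,
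\[
\lim_{N\to\infty}\PP\big(T_N>T,\ |\jb{u_N,\phi}|\le R\big)=0.
\]
\textup{(ii)} Let $E$ be an event. Suppose that, along a subsequence,
$\PP(E\cap\{T_N\le T\})\to0$ and $u_N\to u$ in $\D'(Q_T)$ in probability on $E$.
Then $u$ equals a deterministic distribution almost surely on $E$.

\smallskip\noindent
\textup{(iii)} Suppose that, along a subsequence, $\PP(T_N>T)\to1$ and
$(u_N,\xi)\to(u,\xi)$ in law as distributions. Then $u$ is independent of $\xi$.
\end{theorem}

Part (i) covers the renormalization of \cite{OO}. As in the wave case, a rapidly
diverging mass can force $u_N\to0$, so (ii) cannot be improved to non-convergence.
Triviality is known for some equations from which the necessary renormalization
has been omitted; see for example \cite{HRW}. Here it holds for every choice of the
constants, and the range includes the scaling-subcritical values $1\le\al<2$.

The proof does not expand the solution. For $\phi\ge0$, the variable
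$F=\jb{u_N,\phi}$ is a concave function of $\xi$. We show that if $F$ responds to a
smooth shift of the noise, then a suitable trace of its Hessian over the high
frequencies is large. This is a nonlinear form of variance blowup. By a
dimension-free inequality for convex functions (Lemma~\ref{LEM:convex}), $F$ is
then unlikely to lie in any given bounded interval.

\smallskip

Section \ref{SEC:2} collects the tools. In Section \ref{SEC:3}, we prove
Theorems~\ref{THM:life} and~\ref{THM:wave} from stochastic estimates, which are
established in Section~\ref{SEC:4}. Section \ref{SEC:5} contains the proof of
Theorem~\ref{THM:heat} and is independent of Sections \ref{SEC:3} and \ref{SEC:4}.

\section{Basic lemmas}\label{SEC:2}

\subsection{Notations}

We write ``whp'' for ``with probability tending to $1$ as $N\to\infty$'', and $N$
is always taken large. On $\T^2$, we set
$\ft f(n)=\frac1{2\pi}\int fe^{-in\cdot x}dx$. Given a scale $\ell=\ell_N\to0$, we
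put $\ld=\ell^{-1}$ and $\T_\ld^2=(\R/2\pi\ld\Z)^2$. Frequencies on $\T^2_\ld$
range over $\ell\Z^2$, and we write
\[
[f]_k=\fint_{\T^2_\ld}fe^{-ik\cdot x}dx,\qquad
\wt f(k)=\int_{\T^2_\ld}fe^{-ik\cdot x}dx,\qquad \Pi f=f-[f]_0 .
\]
We fix a smooth, even probability density $\rho$ supported in
$\{|x|\le\frac14\}$. In the wave case, we lower $s$ so that
\[
s=\tfrac12+3\dl\ \text{ with }\ 0<\dl\le10^{-3},\qquad\text{and we set}\qquad
\be=\tfrac12+2\dl,\quad\theta=\tfrac1{20}.
\]

\subsection{Uniformly local Besov spaces and paraproduct estimates}

Let $J,K,L\ge1$ denote dyadic numbers. Let $P_K$ be smooth Littlewood--Paley
projectors with radial symbols $\chi_K$, supported in $\{\frac K2\le|k|\le2K\}$ for
$K\ge2$ and in $\{|k|\le2\}$ for $K=1$. Write $f_K=P_Kf$. On $\T^2_\ld$, we define
$\|f\|_{L^p_\uloc}=\sup_y\|f\|_{L^p(B(y,1))}$ and
\[
\|f\|_r=\sup_KK^r\|f_K\|_{L^2_\uloc},\quad
\|f\|_{\CC^r}=\sup_KK^r\|f_K\|_{L^\infty},\quad
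\|f\|_\X=\|f\|_{L^3_\uloc}+\|f\|_{\frac18}.
\]
We use the resonant product and, as in \cite{GKO}, a paraproduct whose first
factor has very low frequency:
\[
f\circ g=\sum_{K/8\le L\le8K}f_Lg_K,\qquad
f\prec g=\sum_{L\le\min(K^\theta,K/16)}f_Lg_K .
\]
For $\mm\in[-1,1]$, let $\Box=\dt^2+\mm-\Delta$ and $\omega(k)=\sqrt{\mm+|k|^2}$.
Let $S(t)$ be the multiplier with the real symbol
$S_t(k)=\sin(t\omega(k))/\omega(k)$, and set $\I F(t)=\int_0^tS(t-t')F(t')dt'$.
For $|t|\le1$, we have $\jb k|S_t(k)|+|\dt S_t(k)|\les1$.

\begin{lemma}\label{LEM:prod}
Uniformly in $\ld\ge2$, $|\mm|\le1$, and $|t|\le1$, we have
\begin{gather}
\|f\prec g\|_{-\be}\les\|f\|_{L^2_\uloc}\|g\|_{\CC^{-\be}},\qquad
\|f\circ g\|_{s-1}\les\|f\|_s\|g\|_{\CC^{-\be}},\label{p1}\\
\|fg-f\prec g-f\circ g\|_{s-1}\les\|f\|_{\frac18}\|g\|_{\CC^{-\be}},\label{p2}\\
\|f\|_\X\les\min\big(\|f\|_{1-\be},\|f\|_{\CC^{1/8}}\big),\qquad
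\|fg\|_{s-1}\les\|f\|_\X\|g\|_\X,\label{p3}\\
\|S(t)f\|_{r+1}+\|\dt S(t)f\|_r\les\|f\|_r\qquad(r\in\R).\label{p4}
\end{gather}
\end{lemma}

\begin{proof}
Convolution with an $L^1$-function is bounded on $L^p_\uloc$. Together with the
frequency supports and $s>\be$, this gives \eqref{p1}. The terms in \eqref{p2} have
$K^\theta<L\le K/16$ or $L\ge16K$. These two groups have regularities
$\frac\theta8-\be$ and $\frac18-\be$, both at least $s-1=5\dl-\be$.

Splitting the kernel of $P_K$ into unit squares and using Young's inequality, we
get $\|P_Kf\|_{L^q_\uloc}\les K^{\frac2p-\frac2q}\|f\|_{L^p_\uloc}$ for $p\le q$.
The cases $(p,q)=(2,3)$ and $(\frac32,2)$ give \eqref{p3}. By Plancherel's identity
and finite speed of propagation, $S(t)$ and $\nabla_{t,x}S(t)$ are bounded on
$L^2_\uloc$. Since $K\|g_K\|_{L^2_\uloc}\les\|\nabla g_K\|_{L^2_\uloc}$ for
$K\ge2$, this gives \eqref{p4}.
\end{proof}

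\subsection{Tools from stochastic analysis}

We use the product formula for multiple Wiener integrals $I_j$, the bound
$\E|I_j(f)|^2\le j!\|f\|^2$, and hypercontractivity:
$\|F\|_{L^p(\Omega)}\le p^{j/2}\|F\|_{L^2(\Omega)}$ for $p\ge2$ and $F$ in the
Wiener chaoses of order at most $j$. See \cite{Janson}.

A real variable in the second chaos has the form $F=\sum_j\nu_j(g_j^2-1)$ with
independent standard Gaussians $g_j$. Let $\|F\|_\op=\max_j|\nu_j|$ be the operator
norm of its kernel. For centered Gaussian $F$, set $\|F\|_\op=0$. From
$\E e^{x(g_j^2-1)}=e^{-x}(1-2x)^{-1/2}$, we obtain
\begin{equation}\label{mgf}
\log\E e^{\vartheta F}=\tfrac12\vartheta^2\,\E F^2\,\big(1+O(|\vartheta|\|F\|_\op)\big)
\qquad\text{for }|\vartheta|\|F\|_\op\le\tfrac14 .
\end{equation}
Chernoff's bound then gives the Hanson--Wright inequality
\begin{equation}\label{HW}
\|F\|_{L^p(\Omega)}\les\sqrt p\,\|F\|_{L^2(\Omega)}+p\|F\|_\op .
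\end{equation}
For non-zero $F$ of this form, the Carbery--Wright inequality \cite[Theorem 8]{CW}
states that
\begin{equation}\label{CW}
\PP\big(|F|\le\eps\|F\|_{L^2(\Omega)}\big)\les\sqrt\eps .
\end{equation}

\begin{lemma}\label{LEM:sup}
Let $f$ be a $C^1$ random field on $(0,1)^j\times\T_\ld^2$ with $j\le4$. Let
$p\ge7$ and $D\ge1$. If
$\|f(z)\|_{L^p(\Omega)}+D^{-1}\|\nabla f(z)\|_{L^p(\Omega)}\le B$ for all $z$, then
$\|\sup|f|\|_{L^p(\Omega)}\les B(\ld^2D^6)^{1/p}$ with an absolute constant.
\end{lemma}

\begin{proof}
On a cube of side $\sim D^{-1}$, Morrey's and H\"older's inequalities give
$\sup|f|^p\le C^p\fint(|f|^p+D^{-p}|\nabla f|^p)$. Take expectations and sum over
the $O(\ld^2D^6)$ cubes.
\end{proof}

The next lemma is an instance of the second moment method.

\begin{lemma}\label{LEM:max}
Let $(Q_y)_{y\in\T^2_\ld}$ be a continuous, spatially homogeneous, real field in
the first or in the second chaos, with variance $\nu^2>0$. Suppose that
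\[
\|Q_0\|_\op+\sup_n\|[Q]_n\|_{L^2(\Omega)}\le\ell^c\nu
\]
for a fixed $c>0$. Then $\max_yQ_y\ge\frac18\nu\sqrt{c\log\ld}$ whp.
\end{lemma}

\begin{proof}
Normalize $\nu=1$. By Parseval's identity, $C(y)=\E Q_0Q_y$ satisfies
$\fint C^2\le\ell^{2c}$. Let $\vartheta=\frac12\sqrt{c\log\ld}$ and
$X=\fint e^{\vartheta Q_y}dy$. Applying \eqref{mgf} to $Q_0$ and to $Q_0+Q_y$, we
get $\E X=(1+o(1))e^{\vartheta^2/2}$ and
\[
\frac{\E X^2}{(\E X)^2}=(1+o(1))\fint e^{\vartheta^2C(y)}dy
\le(1+o(1))\Big(1+e^{\vartheta^2}\fint|C|\Big)=1+o(1).
\]
Hence $e^{\vartheta\max Q}\ge X\ge\frac12e^{\vartheta^2/2}$ whp, and so
$\max Q\ge\vartheta/4$.
\end{proof}

\subsection{Anti-concentration of convex functions}

The following lemma replaces \eqref{CW} in the heat case. It is a functional
relative of the bounds of Ball \cite{Ball} and Nazarov \cite{Naz} on the Gaussian
perimeter of convex sets.

\begin{lemma}\label{LEM:convex}
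Let $f$ be a $C^2$ convex function on an open convex set $U\subset\R^d$. Let $\A$
be a positive definite matrix and $G$ a standard Gaussian vector. For every
interval $I$ of length $R$ and every $\Lambda>0$,
\[
\PP\big(G\in U,\ f(G)\in I,\ \tr(\A\nabla^2f(G))\ge\Lambda\big)
\le C\big(R\|\A\|_\HS/\Lambda\big)^{\frac12},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $\|\A\|_\HS=1$, $I=[1,2]$, and $L:=\sqrt\Lambda\ge1$. Write
$|p|_\A=|\A^{1/2}p|$ and $E=\{x\in U:f(x)\in I\}$. Define
\[
g(x)=\inf_{y\in U}\big(\max(f(y),0)+L|\A^{-1/2}(x-y)|\big).
\]
Then $g$ is convex and non-negative on $\R^d$, $|\nabla g|_\A\le L$ a.e., and
$g\le\max(f,0)$ on $U$. By convexity of $f$, we have $g=f$ on the open set
$\{f>0,\ |\nabla f|_\A<L\}$.

Conversely, suppose that $g$ is differentiable at $x\in E$ and that
$|\nabla g(x)|_\A<L$. The expression under the infimum is at least
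$g(x)+(L-|\nabla g(x)|_\A)|\A^{-1/2}(x-y)|$, so minimizing sequences converge to
$x$. Thus $g(x)=f(x)$, and $\nabla g(x)=\nabla f(x)$ because $g\le f$ near $x$. It
follows that $|\nabla g|_\A=L$ a.e.\ on $E\cap\{|\nabla f|_\A\ge L\}$.

Choose a smooth non-decreasing $\Psi$ on $[0,\infty)$ which is constant on
$[3+L,\infty)$ and satisfies $\Psi'(r)=1+r$ on $[0,2]$, $\Psi''\ge-C/L$, and
$0\le\Psi\le CL$. In the sense of distributions,
\[
\tr(\A\nabla^2\Psi(g))=\Psi'(g)\tr(\A\nabla^2g)+\Psi''(g)|\nabla g|_\A^2,
\]
and $\tr(\A\nabla^2g)$ is a non-negative measure. On the set in the statement, the
first term is at least $L^2$ where $|\nabla f|_\A<L$, and the second term equals
$L^2$ a.e.\ elsewhere. The second term is at least $-CL$ everywhere. Let $P$ be the
probability to be estimated. Gaussian integration by parts gives
\[
L^2P-CL\le\E\big[\Psi(g(G))(\jb{\A G,G}-\tr\A)\big]\le\sqrt2\,CL .
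\]
Therefore $P\les L^{-1}$.
\end{proof}

\section{Stochastic nonlinear wave equation with rough noise}\label{SEC:3}

\subsection{Reformulation of SNLW}

Choose $\ell\to0$ such that $\mm=\ell^2(1+b_N)\in[-1,1]$, and put $M=N\ell$. We
study $u(t,x)=\ell^2u_N(\ell t,\ell x)$ on $[0,1]\times\T^2_\ld$. The rescaled
stochastic convolution is $Z=\sum_kz_k(t)e^{ik\cdot x}$, where
\begin{equation}\label{zk}
z_k(t)=\jb k\sqrt{\mu_k}\int_0^tS_{t-t'}(k)\,dW_k(t'),\qquad
\mu_k=\frac{\ell^7\jb{k/\ell}^{2\al}}{4\pi^2\jb k^2}\ind_{|k|\le M}.
\end{equation}
The $W_k$ are standard complex Brownian motions, independent apart from the
relation $W_{-k}=\overline{W_k}$. Set
\[
\sigma(t)=\E Z(t,x)^2,\qquad Y=\I(Z^2-\sigma),\qquad c(t)=\ell^4c_N(\ell t).
\]
The Wick renormalization corresponds to $c=\sigma$. The remainder $v=u-Z$ satisfies
\begin{equation}\label{veq}
v=v_0-Y-2\I(Zv)-\I(v^2)+\I(c-\sigma),
\end{equation}
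where $\Box v_0=0$ with data $(\ell^2u_0(\ell\,\cdot),\ell^3u_1(\ell\,\cdot))$. By
scaling and \eqref{p4}, using $H^s(\T^2)\subset L^{2/(1-s)}(\T^2)$ for the lowest
dyadic block of the first component, we have
\begin{equation}\label{data}
\sup_{t\le1}\|v_0(t)\|_s\les\ell^{1+s}\|(u_0,u_1)\|_{\HH^s}.
\end{equation}

Define the random operator $\RR(t,t')f=Z(t)\circ S(t-t')(f\prec Z(t'))$. Let
$\Xi_0$ be the smallest number such that
\[
\|Z(t)\|_{\CC^{-\be}}\le\Xi_0,\qquad
\|\RR(t,t')f\|_{s-1}\le\Xi_0^2\,|t-t'|^{-\frac14}\|f\|_{L^2_\uloc}
\]
for all $f$ and all $t\ne t'$ in $[0,1]$. Given $\Xi\ge\Xi_0$, we set
\[
\tn f_t=\|f\|_\X+\Xi^{-1}\|f\circ Z(t)\|_{s-1},\qquad \tn v=\sup_t\tn{v(t)}_t .
\]

\begin{lemma}\label{LEM:lin}
For $t\ne t'$ in $[0,1]$, we have
\begin{gather*}
\tn f_t\les\|f\|_s,\qquad \|Z(t)f\|_{-\be}\les\Xi\tn f_t,\qquad
\|S(t-t')(fg)\|_s\les\|f\|_\X\|g\|_\X,\\
\tn{S(t-t')(Z(t')f)}_t\les\Xi\,|t-t'|^{-\frac14}\tn f_{t'}.
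\end{gather*}
\end{lemma}

\begin{proof}
The first and third bounds follow from Lemma \ref{LEM:prod}. By \eqref{p2}, we have
$Z(t')f=f\prec Z(t')+h$ with $\|h\|_{s-1}\les\Xi\tn f_{t'}$. With \eqref{p1}, this
gives the second bound. For the last bound, estimate $S(t-t')h$ by \eqref{p4} and
the first bound. The function $S(t-t')(f\prec Z(t'))$ has $\X$-norm
$\les\Xi\|f\|_\X$, and its resonant product with $Z(t)$ is $\RR(t,t')f$.
\end{proof}

The next two results are proved in Section \ref{SEC:4}.

\begin{proposition}\label{PROP:sto}
Let $\frac12\le\al<\frac52$. Suppose that $a=a_N$ satisfies
\begin{equation}\label{hyp}
\max\big(\ell^4A_N,\ \ell^{5-2\al-\kk_0}\big)\le a\le1
\end{equation}
for a fixed $\kk_0>0$. Set $\kk=\kk_0\dl/12$ and $\Xi=\sqrt a\,\ell^\kk$. The
following hold with constants depending only on $\al,\dl,\kk_0$.
\begin{itemize}
\item[\textup{(i)}] $\|\Xi_0\|_{L^p(\Omega)}\les\sqrt{pa}\,\ell^{2\kk}$ for all
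$p\ge1$. In particular, $\Xi_0\le\Xi$ whp.
\item[\textup{(ii)}]
$\|\int_0^1\!\int\phi\,(Z^2-\sigma)\|_\op\les a\ell^{6\kk}\|\phi\|_{L^\infty}$ for
every real deterministic $\phi$.
\item[\textup{(iii)}] $\tn Y\les a\sqrt{\log\ld}$ whp.
\item[\textup{(iv)}]
$\E|[Z\,\Pi Y(t)]_n|^2+\E|[(\Pi Y(t))^2]_n|^2\les\ell^2a^3$ for $0<|n|\le1$ and
$0\le t\le1$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{LEM:var}
Let $\frac12(1-t)^4\le\psi(t)\le2$ and $q_n=\int_0^1\psi\,[Z^2-\sigma]_n\,dt$. Then
$\E|q_n|^2\les\sum_k\mu_k^2$ for all $n$. There is an absolute constant $c_0>0$
such that $\E|q_n|^2\ges\sum_k\mu_k\mu_{n-k}$ for $|n|\le c_0$.
\end{lemma}

We record two consequences of \eqref{zk}. If $M\ge N^c$ for a fixed $c>0$, then
\begin{equation}\label{musum}
\sum_k\mu_k\mu_{n-k}\sim\ell^{10}A_N^2\qquad\text{for }|n|\le1 .
\end{equation}
If $M\les1$, we set $\varsigma^2=\ell^7N^{2\al+2}$. Using Lemma \ref{LEM:sup} with
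$p=\log\ld$ and Markov's inequality for the last bound, we then have
\begin{equation}\label{small}
\sum_k\mu_k\sim\varsigma^2,\qquad\max_k\mu_k\les N^{-2}\varsigma^2,\qquad
\|Z\|_{L^\infty_{t,x}}\les\varsigma\sqrt{\log\ld}\ \text{ whp}.
\end{equation}

\subsection{A positive test function}

On $\T^2_\ld$, let $\zeta=\rho*e^{-\dist(\cdot,0)}$ and
$\phi_y(t,x)=(1-t)^4\zeta(x-y)$. Then $\zeta\sim e^{-\dist(\cdot,0)}$ and
\begin{equation}\label{phi}
|\Box\phi_y|\les(1-t)^2\zeta(x-y),\qquad
\int_0^1\!\!\int\frac{|\Box\phi_y|^2}{\phi_y}\les1 .
\end{equation}
Moreover, $|\wt\zeta|\les1$, and $\wt\zeta(n)\ges1$ for $|n|\le c_0$ after
decreasing $c_0$. Let $\I^*F(t)=\int_t^1S(t'-t)F(t')dt'$, and let $\Phi_y$ solve
the linear equation $\Phi_y=\phi_y-2\I^*(Z\Phi_y)$. Thus
\begin{equation}\label{adj}
(\Box+2Z)\Phi_y=\Box\phi_y,\qquad(\Phi_y,\dt\Phi_y)|_{t=1}=(0,0).
\end{equation}

\begin{lemma}\label{LEM:pos}
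Under the assumptions of Proposition \ref{PROP:sto}, whp we have
$\Phi_y\ge\frac12\phi_y$ on $[0,1]\times\T_\ld^2$ for all $y$.
\end{lemma}

\begin{proof}
Lemma \ref{LEM:lin} gives only $L^2$-based bounds. We turn them into pointwise
bounds by applying hypercontractivity to each term of the Neumann series. For
$m\in\ell\Z^2$, let
\[
\Phi^m_0=(1-t)^4e^{im\cdot x},\qquad\Phi^m_{j+1}=-2\I^*(Z\Phi^m_j).
\]
We use Lemma \ref{LEM:lin} with $\Xi=\Xi_0$. By induction and the beta integral,
\[
\tn{\Phi^m_j(t)}_t\les\jb m\frac{(C\Xi_0)^j(1-t)^{4+3j/4}}{\Gamma(5+3j/4)} .
\]
The second bound in that lemma and \eqref{p4} then give, for $j\ge1$,
\[
\|\Phi^m_j(t)\|_{1-\be}+\|\dt\Phi^m_j(t)\|_{-\be}\les(1-t)^5B_j,\qquad
B_j=\jb m\frac{(C\Xi_0)^j}{\Gamma(1+3j/4)} .
\]
Hence $f=(1-t)^{-4}P_K\Phi^m_j$ satisfies
$\|f(t)\|_{L^2_\uloc}+K^{-1}\|\nabla_{t,x}f(t)\|_{L^2_\uloc}\les K^{-1/4}B_j$.

The field $Z$ is spatially homogeneous, so the laws of $|f(t,x)|$ and
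$|\nabla_{t,x}f(t,x)|$ do not depend on $x$. Their second moments therefore equal
their averages over a unit ball. Also, $f$ and its derivatives belong to the
chaoses of order at most $j$. It follows that
\[
\|f(t,x)\|_{L^p(\Omega)}+K^{-1}\|\nabla_{t,x}f(t,x)\|_{L^p(\Omega)}
\les p^{j/2}K^{-\frac14}\|B_j\|_{L^2(\Omega)} .
\]
Fix $p\ge\max(48,2/\kk)$. We apply Lemma \ref{LEM:sup}, sum over $K$, and use
Proposition~\ref{PROP:sto}\,(i) with exponent $2j$. For
$\eps_m=\sum_{j\ge1}\sup_{t,x}(1-t)^{-4}|\Phi^m_j|$, we obtain
\[
\E\eps_m\les\jb m\ld^\kk\sum_{j\ge1}\frac{(C\ell^{2\kk})^jj^{j/2}}{\Gamma(1+3j/4)}
\les\jb m\ell^\kk .
\]
Thus $\eps=\ell^2\sum_m|\wt\rho(m)|\eps_m$ tends to $0$ in probability.

Expand $\rho(\cdot-y')$ in a Fourier series. The solution to
$\Phi=(1-t)^4\rho(\cdot-y')-2\I^*(Z\Phi)$ then differs from
$(1-t)^4\rho(\cdot-y')$ by at most $\eps(1-t)^4$. By finite speed of propagation,
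the difference vanishes where $\dist(x,y')>2$. Integrating against
$e^{-\dist(y',y)}dy'$, we get $|\Phi_y-\phi_y|\les\eps\phi_y$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:life}}

Take $\ell=B\tau_N$ for a fixed $B>0$. We show that whp $T_N>\ell$ if $B$ is small,
and $T_N\le\ell$ if $B$ is large. Implicit constants in this subsection do not
depend on $B$.

\smallskip\noindent
$\bullet$ {\bf Case 1:} $\frac12\le\al<\frac52$.\quad
Set $a=\ell^4A_N$, so that $a\sqrt{\log\ld}\sim B^4$. Then \eqref{hyp} holds with
$\kk_0=\frac52-\al$, and $M\ge N^c$ for some $c=c(\al)>0$. We work on the event
where Proposition~\ref{PROP:sto}\,(iii), Lemma \ref{LEM:pos}, and $\Xi_0\le\Xi$
hold.

For $t<T_N/\ell$ with $t\le1$, let $X(t)=\sup_{t'\le t}\tn{v(t')}_{t'}$. This
function is continuous and $X(0)=o(1)$. If $c=\sigma$, then \eqref{veq},
\eqref{data}, and Lemma~\ref{LEM:lin} give
\[
X(t)\les o(1)+B^4+\Xi X(t)+X(t)^2 .
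\]
For small $B$, a continuity argument yields $X(t)\les B^4$. The $L^2$-norm of $u$
stays bounded, and so $T_N>\ell$.

Now let $c\le\sigma$ and suppose that $T_N>\ell$. Let $w$ solve the linear equation
$w=v_0-Y-2\I(Zw)$ on $[0,1]$. By Lemma \ref{LEM:lin}, $\tn w\les B^4$ and
$\tn{w+Y}=o(1)$. The difference $v-w$ has zero data and satisfies
$(\Box+2Z)(v-w)=-v^2+c-\sigma$. Testing against $\Phi_y$ and using \eqref{adj} and
Lemma~\ref{LEM:pos}, we get
\[
\iint(v-w)\Box\phi_y\le-\frac12\iint v^2\phi_y .
\]
Since $v\Box\phi_y+\frac12v^2\phi_y\ge-|\Box\phi_y|^2/(2\phi_y)$, it follows from
\eqref{phi} that $-\iint w\Box\phi_y\le C$. Therefore
\begin{equation}\label{Qbd}
Q_y:=\iint(Z^2-\sigma)\phi_y=\iint Y\Box\phi_y\le C+o(1)\qquad\text{for all }y .
\end{equation}

On the other hand, $[Q]_n=\wt\zeta(n)q_n$, with $\psi=(1-t)^4$ in
Lemma~\ref{LEM:var}. By that lemma and \eqref{musum}, $\E|[Q]_n|^2\les\ell^2a^2$,
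with a matching lower bound for $|n|\le c_0$. Hence $\E Q_0^2\ges a^2$. By
Proposition~\ref{PROP:sto}\,(ii), $\|Q_0\|_\op\les a\ell^{6\kk}$.
Lemma~\ref{LEM:max} with $c=\kk$ gives $\max_yQ_y\ges B^4$ whp. For large $B$, this
contradicts \eqref{Qbd}.

\smallskip\noindent
$\bullet$ {\bf Case 2:} $\al\ge\frac52$.\quad
Here $M\to0$ and $\varsigma^2\log\ld\sim B^7$. By \eqref{small}, $\sigma=o(1)$ and
whp $\|Z\|_{L^\infty}\les B^{7/2}$. If $c=\sigma$, then
$X(t)=\sup_{t'\le t}\|v(t')\|_s$ satisfies $X\les o(1)+B^7+B^{7/2}X+X^2$. As
before, $T_N>\ell$ for small $B$.

Suppose that $c\le\sigma$ and $T_N>\ell$. The function $u-Z-v_0$ has zero data, and
$\Box(u-Z-v_0)+u^2\le\sigma$. Testing against $\phi_y$ and using \eqref{phi}, we get
$Q_y:=-\iint Z\Box\phi_y\le C+o(1)$ for all $y$. This field is Gaussian, with
\[
[Q]_k=-\wt\zeta(k)\jb k\sqrt{\mu_k}\int_0^1(1-t)^4dW_k .
\]
By \eqref{small}, $\E Q_0^2\sim\varsigma^2$ and
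$\E|[Q]_k|^2\les N^{-2}\varsigma^2$. Since $\log N\sim\log\ld$,
Lemma~\ref{LEM:max} gives $\max_yQ_y\ges B^{7/2}$ whp. This is a contradiction for
large $B$.\qed

\subsection{Proof of Theorem \ref{THM:wave}}

On the event $E_N$, we can eliminate the counterterm in favor of the spatial mean.
This leads to the following expansion.

\begin{lemma}\label{LEM:exp}
Fix $B\ge1$. Let $\ell\le Bt_N$, $|\mm|\le1$, and $n=\ell n_0$. Then
\[
\ind_{E_N}\Big(\ft u_N(n_0,\ell)-\cos(\sqrt\mm)\,\ft u_0(n_0)
+2\pi\ell^{-2}[Y(1)]_n\Big)\longrightarrow0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Constants may depend on $B$, $R$, $n_0$, and the data. Since
$\mu_0,\mu_n\les\ell^7$, whp we have $\sup_t(|z_0|+|z_n|)\le\ell^3$. On $E_N$, we
then have $\sup_{t\le1}|[v]_0|\les\ell^2$. By \eqref{veq},
\begin{equation}\label{veq2}
v=[v]_0+\Pi\big(v_0-Y-2\I(Zv)-\I(v^2)\big).
\end{equation}
Note that $\ft u_N(n_0,\ell)=2\pi\ell^{-2}[u(1)]_n$ and
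$2\pi\ell^{-2}[v_0(1)]_n=\cos(\sqrt\mm)\ft u_0(n_0)+o(1)$. It thus suffices to
show that, in probability on $E_N$,
\begin{equation}\label{goal}
\int_0^1\big(|[Zv]_n|+|[v^2]_n|\big)dt=o(\ell^2).
\end{equation}
Set $v_1=v+\Pi Y$.

\smallskip\noindent
$\bullet$ {\bf Case 1:} $\al<2$.\quad
Condition \eqref{hyp} holds with $a=B^3\ell$ and $\kk_0=4-2\al$, so that
$\Xi\les\ell^{\frac12+\kk}$. By the first bound in Lemma \ref{LEM:lin}, $\Pi$ is
bounded for $\tn{\cdot}_t$. The continuity argument, applied to \eqref{veq2}, gives
$\tn v\les\ell\sqrt{\log\ld}$ whp. Inserting this in \eqref{veq2}, we get
$\tn{v_1}\les\ell^{3/2}$. Hence
\[
|[Zv_1]_n|\les\|Zv_1\|_{-\be}\les\ell^{2+\kk},\qquad
|[v^2-(\Pi Y)^2]_n|\les\ell^{\frac52}\sqrt{\log\ld}.
\]
By Proposition~\ref{PROP:sto}\,(iv), the remaining terms $[Z\,\Pi Y]_n$ and
$[(\Pi Y)^2]_n$ have second moments $O(\ell^5)$. This proves \eqref{goal}.

\smallskip\noindent
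$\bullet$ {\bf Case 2:} $\al\ge2$.\quad
Now $M\le B$ and $\varsigma^2\les\ell^2N\les\ell$. By \eqref{small},
$\|Z\|_{L^\infty}\le\ell^{1/2}\log\ld$ whp. Set $v_2=v_1-2\Pi\I(Z\,\Pi Y)$. From
\eqref{veq2}, we obtain successively
\[
\|v\|_s\les\ell\log^2\ld,\qquad\|v_1\|_s\les\ell^{\frac32}\log^3\ld,\qquad
\|v_2\|_s\les\ell^{1+s},
\]
uniformly in $t\le1$. Since $s>\frac12$, both $[Zv_2]_n$ and $[v^2-(\Pi Y)^2]_n$
are $o(\ell^2)$.

It remains to consider the $n$th coefficients of $Z\,\Pi Y$, $Z\,\Pi\I(Z\,\Pi Y)$,
and $(\Pi Y)^2$. As $\Pi Y=\Pi\I(Z^2)$, these are time integrals of sums
\[
\sum_{k_1+\dots+k_j=n}C(k_1,\dots,k_j)\,z_{k_1}(r_1)\cdots z_{k_j}(r_j),
\qquad j\in\{3,4\},
\]
with bounded deterministic coefficients. We compute the second moment by Wick's
theorem. Since $n\ne0$, each contributing pairing has a pair that joins the two
copies, and the frequency of this pair is determined by the others. By
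\eqref{small}, the second moment is $O(N^{-2}\varsigma^{2j})=O(\ell^5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:wave}]
By spatial homogeneity, the law of $[Y(1)]_n$ is invariant under rotations of the
complex plane.

(i) Take $\ell=Bt_N$, so that $\mm\to0$. We apply Lemma \ref{LEM:var} with
$\psi(t)=S_{1-t}(n)$. If $\al<2$, then \eqref{musum} applies. If $\al\ge2$, then
$M\le B$ and $\sum_k\mu_k\mu_{n-k}\ges\ell^{14}N^{4\al+2}B^{-4}$. In both cases,
$\E|[Y(1)]_n|^2\ges B^6\ell^4$ with a constant independent of $B$. By
Lemma~\ref{LEM:exp}, the probability in (i) is at most
\[
\PP\big(2\pi\ell^{-2}|[Y(1)]_n|\le R+2|\ft u_0(n_0)|+1\big)+o(1).
\]
By \eqref{CW}, applied to the real part, this is $O(B^{-3/2})+o(1)$. Let
$N\to\infty$ and then $B\to\infty$.

(ii) By (i), it suffices to consider subsequences along which $|b_N|t_N^2$ is
bounded away from $0$. Take $\ell=|1+b_N|^{-1/2}$. Then $\mm=\pm1$, and
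$\ell\le Bt_N$ for some $B$. By Lemma~\ref{LEM:exp}, up to probability $o(1)$, the
event in (ii) forces $2\pi\ell^{-2}[Y(1)]_n$ into the disc of radius $2\eps$
centered at $(\cos\sqrt\mm-1)\ft u_0(n_0)$. Here $\cos\sqrt\mm$ equals $\cos1$ or
$\cosh1$. By rotation invariance, this has probability
$O(\eps/|\ft u_0(n_0)|)$.
\end{proof}

\section{On the rescaled stochastic objects}\label{SEC:4}

We write $z_k(t)=I_1(f_{k,t})$, where
$f_{k,t}(r)=\jb k\sqrt{\mu_k}\,\ind_{r\le t}S_{t-r}(k)$ belongs to the $k$th
summand of $\bigoplus_kL^2([0,1];\mathbb C)$. Then
\[
\E z_k(t)z_{-k}(t')=\mu_k\gamma_k(t,t'),\qquad
\gamma_k(t,t')=\jb k^2\int_0^{t\wedge t'}S_{t-r}(k)S_{t'-r}(k)\,dr .
\]
The function $\gamma_k$ is bounded and Lipschitz in $k\in\R^2$, uniformly in
$t,t',\mm$, and
\begin{equation}\label{cov}
\gamma_k(t,t')=\tfrac12(t\wedge t')\cos((t-t')\omega(k))+O(|k|^{-1})
\qquad\text{for }|k|\ge2 .
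\end{equation}
We also have $\E|\dt z_k|^2\les\jb k^2\mu_k$.

\subsection{Proof of Lemma \ref{LEM:var}}

By the Wiener isometry,
\[
\E|q_n|^2=2\sum_k\mu_k\mu_{n-k}\iint\psi(t)\psi(t')\,
\gamma_k(t,t')\gamma_{n-k}(t,t')\,dt\,dt'.
\]
The upper bound follows from the Cauchy--Schwarz inequality. The integral
$\iint(1-t)^4(1-t')^4\gamma_k^2$ is positive and continuous in $(k,\mm)$. By
\eqref{cov}, it has a positive limit as $|k|\to\infty$, uniformly in $\mm$. It is
therefore bounded below. Since $\gamma_{n-k}=\gamma_k+O(|n|)$, the lower bound
follows.\qed

\medskip

In the rest of this section, we assume \eqref{hyp} and set
\[
\eta=\sqrt a\,\ell^{3\kk},\qquad
\eps_K=\ell^{5-2\al}K^{2\al-1}\ind_{K\le4\jb M}.
\]
Then $\sum_K\eps_K^2\les\ell^{10-4\al}+\ell^8A_N^2\les a^2$, and hence
$\eps_K\les a\min(1,\ell^{\kk_0}K^4)\le\eta^2K^{2\dl}$. From \eqref{zk}, we get
\begin{equation}\label{mu}
\mu_k\les\ell^2\eps_KK^{-1}\les\ell^2\eta^2K^{-1+2\dl}
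\qquad\text{for }k\in\operatorname{supp}\chi_K .
\end{equation}

\subsection{A cancellation}

The contraction of two copies of $Z$ across one propagator is
\[
G_K(t,t',m)=\sum_k\chi_K(k)\,S_{t-t'}(k+m)\,\mu_k\gamma_k(t,t'),
\qquad m\in\ell\Z^2 .
\]
Taking absolute values gives no decay in $K$. As in \cite{GKO}, we use a
symmetrization.

\begin{lemma}\label{LEM:G}
We have
$|G_K(t,t',m)|\les\eta^2K^{2\dl}\big(\jb mK^{-1}+(K|t-t'|)^{-\frac14}\big)$.
\end{lemma}

\begin{proof}
Let $r=t-t'$. By \eqref{mu}, $|G_K|\les\eta^2K^{2\dl}$ for all $m$. We may thus
assume that $1\ll K\le2M$, $|m|\le K/100$, and $K|r|\ge1$. The even function
$g(k)=\chi_K(k)\mu_k/\jb k$ is the product of $\ind_{|k|\le M}$ and a smooth
function $g_0$ with $|g_0|+K|\nabla g_0|\les\ell^2\eta^2K^{2\dl-2}$. By
\eqref{cov},
\[
G_K=\frac{t\wedge t'}4\sum_\pm\sum_kg(k)\sin\varphi_\pm(k)+O(\eta^2K^{2\dl-1}\jb m),
\qquad\varphi_\pm(k)=r(\omega(k+m)\pm\omega(k)).
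\]
The reflection $k\mapsto-k-m$ changes the sign of $\varphi_-$. Hence the sum with
$\varphi_-$ is bounded by $\sum_k|g(k)-g(k+m)|\les\eta^2K^{2\dl-1}\jb m$. Here we
used that the sharp cutoff affects $O(\ell^{-2}K\jb m)$ lattice points.

For $\varphi_+$, we split the sum into the regions $|k_1|\ge|k_2|$ and
$|k_1|<|k_2|$, which are treated in the same way. In the first, fix $k_2$ and the
sign of $k_1$, and let $k^+=k+(\ell,0)$. The increment
$d(k)=\varphi_+(k^+)-\varphi_+(k)$ has size $\sim|r|\ell$ and total variation
$O(|r|\ell)$ along this line. Write
$e^{i\varphi_+(k)}=(e^{i\varphi_+(k^+)}-e^{i\varphi_+(k)})/(e^{id(k)}-1)$ and sum
by parts. Each of the $O(K/\ell)$ lines contributes
$O(\ell^2\eta^2K^{2\dl-2}(|r|\ell)^{-1})$. The total is
$O(\eta^2K^{2\dl}(K|r|)^{-1})$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:sto}\,(i) and (ii)}

We may assume that $p$ is large in terms of $\kk$ and $\dl$. By \eqref{mu}, the
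Gaussian variables $Z_K(t,x)$ and $K^{-1}\nabla_{t,x}Z_K(t,x)$ have standard
deviations $O(\eta K^{\frac12+\dl})$. By Lemma \ref{LEM:sup},
$\Xi_1=\sup_t\|Z(t)\|_{\CC^{-\be}}$ satisfies
\[
\|\Xi_1\|_{L^p(\Omega)}\les\sqrt p\,\eta\ld^\kk=\sqrt{pa}\,\ell^{2\kk}.
\]

Next, let $\|f\|_{L^2_\uloc}\le1$. We write $\RR(t,t')f=\sum_KZ(t)\circ X^K$, where
\[
X^K=S(t-t')\big(f^KZ_K(t')\big),\qquad f^K=\sum_{L\le\min(K^\theta,K/16)}f_L .
\]
The function $X^K$ has frequencies $\sim K$, so
$\|Z\circ X^K\|_{L^2_\uloc}\les\Xi_1^2K^{4\dl}$. Since $\theta(1-s)>4\dl$, the terms
$P_J(Z\circ X^K)$ with $J>K^\theta$ or $K\les1$ contribute $O(\Xi_1^2)$ to
$\|\RR f\|_{s-1}$.

For $J\le K^\theta$ and $K\gg1$, we have $P_J(Z\circ X^K)=P_J(Z_{\le8K}X^K)$. Let
$\rho^K=K^{2\theta}\rho(K^\theta\,\cdot)$, and denote its Fourier transform by
$\varrho=\wt{\rho^K}$. We have $\varrho\ge\frac12$ on $\{|k|\le4K^\theta\}$. Hence
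both $P_J$ and the map $f\mapsto f^K$ factor as convolution with $\rho^K$ composed
with convolution with a kernel of bounded $L^1$-norm. Consider
\[
\mathcal K(t,t',h,x)=\rho^K*\Big(Z_{\le8K}(t)\,
S(t-t')\big(\rho^K(\cdot-x-h)Z_K(t')\big)\Big)(x).
\]
By finite speed of propagation, this vanishes for $|h|>2$. Therefore
\[
\|P_J(Z\circ X^K)\|_{L^\infty}\les\sup_{x,\,|h|\le2}|\mathcal K(t,t',h,x)| .
\]
In terms of Fourier series,
$\mathcal K=(\frac{\ell}{2\pi})^2\sum_m\varrho(m)e^{-im\cdot h}\mathcal K_m$, where
\[
\mathcal K_m=\sum_{k,k'}\varrho(k+k'+m)S_{t-t'}(k+m)\chi_K(k)\chi_{\le8K}(k')\,
z_k(t')z_{k'}(t)\,e^{i(k+k')\cdot x}.
\]
We have $\E\mathcal K_m=\varrho(m)G_K(t,t',m)$. Thus Lemma \ref{LEM:G} gives
$|\E\mathcal K|\les\eta^2K^{-\frac18}|t-t'|^{-\frac14}$. By \eqref{mu},
\[
\E|\mathcal K_m-\E\mathcal K_m|^2
\les\sum_{|k|\sim K}\frac{\mu_k}{\jb{k+m}^2}\sum_{k'}\mu_{k'}\varrho(k+k'+m)^2
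\les\eta^4K^{-1+3\dl+2\theta}.
\]
The sum over $m$ costs a factor $K^{2\theta}$, and so
$\|\mathcal K-\E\mathcal K\|_{L^p(\Omega)}\les p\,\eta^2K^{-\frac14}$. A derivative
in $(t,t',h,x)$ costs at most $K\jb m$ in these sums. By Lemma~\ref{LEM:sup} with
$D=K^2$,
\[
\big\|\sup|\mathcal K-\E\mathcal K|\big\|_{L^p(\Omega)}\les p\,\eta^2\ld^\kk K^{-\frac18}.
\]
Summing over $K$ proves (i).

The kernel in (ii) is $\iint\phi\,f_{t,x}\otimes f_{t,x}\,dx\,dt$, where
$f_{t,x}=\sum_ke^{ik\cdot x}f_{k,t}$. For a unit vector $h$, Parseval's identity
gives $\int|\jb{f_{t,x},h}|^2dx\les\ld^2\max_k\mu_k\les\eta^2$. This proves
(ii).\qed

\subsection{Proof of Proposition \ref{PROP:sto}\,(iii) and (iv)}

We have $Y(t)=\sum_{k,k'}e^{i(k+k')\cdot x}I_2(F_{k,k'})$, where
\[
F_{k,k'}=\int_0^tS_{t-t'}(k+k')\,f_{k,t'}\otimes f_{k',t'}\,dt' .
\]
Set $y_1(n)=\sum_{k+k'=n}\|F_{k,k'}\|^2$ and $y_2(k)=\sum_{k'}\|F_{k,k'}\|^2$.

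\smallskip\noindent
{\bf Step 1: multilinear smoothing.}
We first prove a rescaled version of \cite[Proposition 1.4]{OO}:
\begin{equation}\label{y1}
y_1(n)\les\ell^2a^2\jb n^{-\frac52}.
\end{equation}
For $n=k+k'$, let $\Theta=\min\big||n|\pm|k|\pm|k'|\big|$, the minimum being over
all signs. We claim that
\begin{equation}\label{Fk}
\|F_{k,k'}\|^2\les\mu_k\mu_{k'}\jb n^{-2}\jb\Theta^{-2}.
\end{equation}
If one of $|n|,|k|,|k'|$ is less than $2$, then $\Theta\les1$ and the claim is
immediate. Otherwise, $F_{k,k'}(r,r')$ is a multiple of the integral over
$[r\vee r',t]$ of a product of three sines. This integral is $O(\jb\Theta^{-1})$,
since $\omega(k)=|k|+O(1)$.

By symmetry, assume that $|k|\le|k'|$. Heron's formula for the triangle with sides
$|n|,|k|,|k'|$ gives $\Theta\ges\min(|k|,|n|)\sin^2\angle(k,n)$. Let $\jb n\sim L$.
Summing in the directions parallel and orthogonal to $n$, we get
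\[
\ell^2\sum_{\jb k\sim K,\ |k|\le|k'|}\jb\Theta^{-2}\les K^2\min(K,L)^{-\frac12}.
\]
If $K\gg L$, then $|k'|\sim K$. If $K\les L$, then $\jb{k'}\sim L$. Hence
\eqref{mu} gives
\[
y_1(n)\les\ell^2L^{-2}\Big(L^{-\frac12}\sum_{K\gg L}\eps_K^2
+a^2L^{-1}\sum_{K\les L}K^{\frac12}\Big),
\]
which proves \eqref{y1}. The same proof applies to $\dt Y$, with an extra factor
$\jb n^2$.

\smallskip\noindent
{\bf Step 2: Gaussian tails.}
Let $F$ be $Y_L(t,x)$ or a component of $L^{-1}\nabla_{t,x}Y_L(t,x)$. By Step 1,
$\|F\|_\op\le\|F\|_{L^2(\Omega)}\les aL^{-1/4}$. Moreover, $F$ has the form in (ii)
with $\|\phi\|_{L^\infty}\les L$. Thus
\[
\|F\|_\op\les a\min\big(L^{-\frac14},\ell^{6\kk}L\big)
\le a\ell^{\kk/4}L^{-\frac3{16}}.
\]
For $p=\log\ld$, \eqref{HW} gives $\|F\|_{L^p(\Omega)}\les a\sqrt p\,L^{-3/16}$. We
apply Lemma \ref{LEM:sup} with $D=L$, sum over $L$, and use Markov's inequality.
With probability at least $1-\ell$, we obtain
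\begin{equation}\label{Ysup}
\sup_t\|Y(t)\|_{\CC^{1/8}}\les a\sqrt{\log\ld}.
\end{equation}

\smallskip\noindent
{\bf Step 3: the resonant product.}
Write $Y\circ Z=\sum_KY^KZ_K$ with $Y^K=\sum_{K/8\le L\le8K}Y_L$. Note that
$\frac45(1-s)>\be-\frac18$. By \eqref{Ysup}, the terms $P_J(Y^KZ_K)$ with
$J>K^{4/5}$ or $K\les1$ therefore contribute $O(\Xi_0a\sqrt{\log\ld})$ to
$\|Y\circ Z\|_{s-1}$. By (i), this is at most $a\Xi$ whp.

For $J\le K^{4/5}$ and $K\gg1$, we have $P_J(Y^KZ_K)=P_J(YZ_K)$. Its component in
the third chaos has variance
\[
\les\sum_ny_1(n)\sum_{|k|\sim K,\ |n+k|\le2J}\mu_k\les a^2\eta^2J^2K^{-1+2\dl}.
\]
Its component in the first chaos is
\begin{equation}\label{ch1}
2\int_0^t\sum_m\chi_J(m)\,G_K(t,t',m)\,z_m(t')\,e^{im\cdot x}dt'.
\end{equation}
By Lemma \ref{LEM:G}, this has standard deviation
$O(\eta^3J^{\frac12+\dl}K^{2\dl-\frac15})$. Since $\eta^2\le a$, we conclude that
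\[
J^{s-1}\|P_J(Y^KZ_K)(t,x)\|_{L^p(\Omega)}\les_pa\eta K^{-\frac1{20}}.
\]
By H\"older's inequality, the gradient in $(t,x)$ is $O_p(a\eta K^2)$ in
$L^p(\Omega)$. We apply Lemma~\ref{LEM:sup} with $D=K^3$ and a large fixed $p$. The
contribution of these terms to $\sup_t\|Y\circ Z\|_{s-1}$ then has expectation
$O(a\eta\ld^\kk)=O(a\Xi\ell^\kk)$. Together with \eqref{Ysup} and \eqref{p3}, this
proves (iii).

\smallskip\noindent
{\bf Step 4: low modes.}
Let $0<|n|\le1$. We decompose $ZY$ as in Step 3. By Lemma~\ref{LEM:G},
$\sum_K|G_K(t,t',n)|\les\eta^2|t-t'|^{-1/4}$. Hence
\[
\E|[ZY]_n|^2\les\sum_k\mu_k\,y_1(n-k)+\mu_n\eta^4\les\ell^2a^3 .
\]
The variable $[Y^2]_n$ has mean zero. Its component in the second chaos consists of
the contractions of $F_{k,k'}$ with $F_{-k',n-k}$. By the product formula and the
Cauchy--Schwarz inequality in $k'$,
\[
\E|[Y^2]_n|^2\les\sum_my_1(m)y_1(n-m)+\sum_ky_2(k)y_2(n-k).
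\]
By \eqref{y1}, $\sum y_2=\sum y_1\les a^2$ and $y_1\les\ell^2a^2$. By \eqref{Fk}
and \eqref{mu},
$y_2(k)\les\mu_k\sum_{k'}\mu_{k'}\jb{k+k'}^{-2}\les\ell^2\eta^4$. Thus
$\E|[Y^2]_n|^2\les\ell^2a^4$. Finally, inserting $\Pi$ changes the two coefficients
by $z_n[Y]_0$ and $2[Y]_0[Y]_n$, whose second moments are $O(\ell^4a^3)$. This
proves (iv).\qed

\section{Stochastic nonlinear heat equation with rough noise}\label{SEC:5}

We return to $\T^2$ and often drop the subscript $N$.

\subsection{Concavity in the noise}

Fix $0<t_1<t_2<T$ and a non-negative $\phi\in C_c^\infty((t_2,T)\times\T^2)$. On
$\{T_N>T\}$, define
\[
F=\jb{u,\phi},\qquad V=1+b+2u,\qquad\mathcal L=\dt-\Delta+V .
\]
Let $w$ solve the backward equation
\begin{equation}\label{weq}
-\dt w-\Delta w+Vw=\phi,\qquad w|_{t=T}=0,
\end{equation}
and set $\W=\int_{t_2}^T\!\int w$. By the maximum principle, $w\ge0$.

Consider shifts $\xi\mapsto\xi+h$, where $h$ ranges over a finite-dimensional space
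of bounded functions vanishing for $t<t_1$. By the implicit function theorem, the
set of $h$ for which $T_N>T$ is open, and $u$ depends smoothly on $h$ there. This
set is also convex. Indeed, a convex combination of two solutions is a subsolution
for the combined noise, so it bounds the corresponding solution from below. That
solution is bounded from above by the solution of the linear equation obtained by
dropping $u^2$. It therefore survives beyond time $T$.

Let $h_N=\jb\nabla^\al\pi_Nh$. Differentiating \eqref{SNLH} in the direction $h$,
we get $\mathcal L(D_hu)=h_N$ and $\mathcal L(D_h^2u)=-2(D_hu)^2$, with zero data
at $t_1$. By duality,
\begin{equation}\label{DF}
D_hF=\iint wh_N,\qquad D_h^2F=-2\iint w\,(D_hu)^2\le0 .
\end{equation}
Thus $F$ is concave, and $\W$ controls its response to smooth shifts supported in
$\{t\ge t_2\}$. The key step is to show that this response vanishes.

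\begin{proposition}\label{PROP:resp}
Let $\al\ge1$ and assume \textup{(a)} or \textup{(b)}. For all $R,\eps>0$,
\[
\lim_{N\to\infty}\PP\big(T_N>T,\ |F|\le R,\ \W\ge\eps\big)=0 .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{PROP:resp}}

Denote the event in the statement by $\Omega_N$, and set $H=N^{\al+\frac14}$. Let
$Z$ solve $(\dt+1-\Delta)Z=\jb\nabla^\al\pi_N\xi$ with zero data. It has
frequencies at most $N$ and is bounded in probability in
$C([0,T];\CC^{-\al-\frac18})$; see \cite[Lemma 5.1]{OO}. Hence $|Z|\le H$ on $Q_T$
whp, and we work on this event. Let $v=u-Z$.

\smallskip\noindent
{\bf Step 1: reductions.}
We claim that we may assume that
\begin{equation}\label{red}
b\ge-H,\qquad c\ge-4H^2,\qquad\jb{v,\phi}\le CH\ \text{ on }\Omega_N .
\end{equation}
This is clear under (b). Under (a), we subtract a constant from $u$: the larger
root of $x^2+(1+b)x-c$ if there is a real root, and the minimizer of this
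polynomial otherwise. This leaves $V$ and $w$ unchanged, and $F$ still lies in a
deterministic interval of length $2R$ on $\Omega_N$. The new constants satisfy
$b\ge-1$ and $c\le0$, with $b=-1$ if $c<0$. We have
\[
(\dt-\Delta)v=c+Z-u^2-(1+b)u .
\]
Where $v\ge2H$, the right-hand side is at most $-v^2/8$. By comparison,
$v\le2H+8/t$, which gives the last bound in \eqref{red}. If $c<-4H^2$, then the
spatial mean $\bar v$ satisfies $\bar v'\le-\frac12\bar v^2-H^2$. In this case
$T_N\les H^{-1}$, so $\Omega_N$ does not occur. This proves the claim.

Next, we condition on the component of $\xi$ orthogonal to $h=\ind_{[t_1,T]}$. By
\eqref{DF}, $F$ is non-decreasing along $\xi+\R h$, with derivative
$\int_{t_1}^T\!\int w$. The set where $F$ lies in an interval of length $2R$ and
this derivative exceeds $L$ has Lebesgue measure at most $2R/L$. Thus, after
discarding an event of probability $O(R/L)$, we may assume that
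\begin{equation}\label{mass}
\int_{t_1}^T\!\!\int w\le L,
\end{equation}
where $L\ge1$ is large and fixed.

\smallskip\noindent
{\bf Step 2: a weighted bound on the potential.}
Let $g=v+2H$. A direct computation and \eqref{red} give
\[
\mathcal Lg=c+v^2-Z^2+b(2H-Z)+2H(1+2u)\ge\tfrac12v^2+H|b|-CH^2 .
\]
Let $\chi(t)$ be smooth, equal to $0$ near $t_1$ and to $1$ on $[t_2,T]$. By
\eqref{weq},
\[
\iint\chi^2w\,\mathcal Lg=\jb{g,\phi}-2\iint\chi\chi'wg .
\]
We have $2|\chi\chi'g|\le\frac14\chi^2v^2+CH^2$. From \eqref{red} and \eqref{mass},
we therefore obtain $\iint\chi^2w(v^2+H|b|)\les H^2L$. Since
$|V|\les H+|b|+v^2/H$, it follows that
\begin{equation}\label{pot}
\int_{t_2}^T\!\!\int\big(w|V|+\phi\big)\les HL .
\end{equation}

\smallskip\noindent
{\bf Step 3: the linearized flow on short intervals.}
Partition $[t_2,T]$ into intervals of equal length $\tau\le N^{-\al-\frac12}$, and
let $n\in\Z^2$ satisfy $0<\tau|n|^2\le1$. For one such interval $I=[r,r+\tau]$, let
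$d_{I,n}$ and $d^0$ solve
\[
\mathcal Ld_{I,n}=\ind_Ie^{in\cdot x},\qquad(\dt-\Delta)d^0=\ind_Ie^{in\cdot x},
\]
with zero data at time $r$. For $t\in I$, we have $\frac12(t-r)\le|d^0|\le\tau$.

The propagator $U(t,t')$ of $\mathcal L$ preserves positivity. By \eqref{weq}, it
satisfies $\int w(t)\,U(t,t')f\le\int w(t')f$ for $f\ge0$. Set
$e_I=\int_I\!\int(w|V|+\phi)$. Since $\mathcal L(d_{I,n}-d^0)=-Vd^0$, Duhamel's
formula gives
\[
\int w(t)\,|d_{I,n}-d^0|(t)\,dx\le\tau e_I\qquad\text{for }t\in I .
\]
By \eqref{weq}, the oscillation of $t\mapsto\int w(t)\,dx$ on $I$ is at most $e_I$.
Consequently,
\[
\int_I\!\int w|d_{I,n}|\ge\frac\tau4\int_I\!\int w-2\tau^2e_I .
\]
We sum over $I$ and use \eqref{pot}, $\tau H\le N^{-1/4}$, and $\W\ge\eps$. For
large $N$, the sum of the right-hand sides is at least $\tau\W/8$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{low}
\sum_I\int_I\!\int w|d_{I,n}|^2\ge\frac{\tau^2\W}{64}\ge\frac{\tau^2\eps}{64}.
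\end{equation}

\smallskip\noindent
{\bf Step 4: the Hessian.}
Consider the dyadic numbers $K\le N$ with $K^{\al+1}\ge N^{\al+\frac12}$. Their
number $j_N$ is comparable to $\log N$. For each of them, take a partition as in
Step 3 with $\frac12K^{-\al-1}\le\tau_K\le K^{-\al-1}$. Since $\al\ge1$, we have
$\tau_KK^2\le1$. Let $\Pi_K$ be the orthogonal projection in $L^2(Q_T)$ onto the
span of
\[
\ind_I(t)\cos(n\cdot x),\quad\ind_I(t)\sin(n\cdot x),\qquad K/2<|n|\le K,
\]
where $I$ ranges over this partition. Its rank is $r_K\sim K^2/\tau_K$, and the
ranges for different $K$ are orthogonal. On the sum of these ranges, set
$\A=\sum_Kr_K^{-1/2}\Pi_K$. Then $\|\A\|_\HS=\sqrt{j_N}$. By \eqref{DF} and
\eqref{low},
\[
-\tr(\A D^2F)\ges\sum_Kr_K^{-\frac12}\sum_{K/2<|n|\le K}
\frac{\jb n^{2\al}}{\tau_K}\,\tau_K^2\eps
\sim\eps\sum_KK^{\frac{\al-1}2}\ge\eps j_N .
\]
We condition on the component of $\xi$ orthogonal to the range of $\A$ and apply
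Lemma~\ref{LEM:convex} to $-F$. This gives
\[
\PP(\Omega_N)\les\frac RL+\Big(\frac R{\eps\sqrt{\log N}}\Big)^{\frac12}+o(1).
\]
Letting $N\to\infty$ and then $L\to\infty$ completes the proof.\qed

\subsection{Proof of Theorem \ref{THM:heat}}

(i) Choose $t_2$ so that $\phi$ is supported in $\{t>t_2\}$. By
Proposition~\ref{PROP:resp}, it suffices to bound $\W$ from below on
$\{T_N>T,\ |F|\le R\}$, uniformly in $N$. On this event, $\jb{V,\phi}\le C+2R$,
since $b$ is bounded above.

We first replace the terminal value in \eqref{weq} by a positive constant, so that
$w>0$. Multiplying \eqref{weq} by $\phi/w$ and integrating, we get
\[
\iint\frac{\phi^2}w=\jb{V,\phi}+\iint\dt\phi\,\log w
+\iint\big(\nabla\phi\cdot\nabla\log w-\phi|\nabla\log w|^2\big).
\]
As $\phi$ is smooth and non-negative, we have $|\nabla_{t,x}\phi|^2\les\phi$. Hence
the last integral is bounded above. For the middle one, we use
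$|\log w|\le w+\nu\phi^2/w+|\log(\nu\phi^2)|$ on $\{\phi>0\}$, with
$\nu=(2\|\dt\phi\|_{L^\infty})^{-1}$. We obtain
$\iint\phi^2/w\les_\phi1+R+\W$. By the Cauchy--Schwarz inequality,
\[
\Big(\iint\phi\Big)^2\les_\phi\W\,(1+R+\W).
\]
This inequality persists as the terminal value tends to $0$, and it gives the
required lower bound.

\smallskip

For (ii) and (iii), choose an orthonormal basis of $L^2((0,\infty)\times\T^2)$
consisting of trigonometric polynomials in $x$ with coefficients in
$C_c^\infty((0,\infty))$. Let $\HH_0$ be its rational span. Given $h\in\HH_0$ and
$\phi\ge0$, choose $t_2$ so that both are supported in $\{t>t_2\}$. If $T_N>T$ for
both $\xi$ and $\xi+h$, then concavity and \eqref{DF} give
\begin{equation}\label{shift}
|F_N(\xi+h)-F_N(\xi)|\le C_h\big(\W_N(\xi)+\W_N(\xi+h)\big).
\end{equation}
Every test function is a difference of two non-negative ones, so it suffices to
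consider $\phi\ge0$.

\smallskip

(ii) By Proposition \ref{PROP:resp}, $\W_N\to0$ in probability on $E$. Pass to a
further subsequence and remove a null set from $E$. We may then assume that, at
every point of $E$, we have $T_N>T$ eventually, $F_N\to X:=\jb{u,\phi}$, and
$\W_N\to0$ for every small rational $t_2$. By \eqref{shift},
$X(\xi+h)=X(\xi)$ whenever $h\in\HH_0$ and $\xi,\xi+h\in E$.

Suppose that $E_-=E\cap\{X<r\}$ and $E_+=E\cap\{X>r\}$ both have positive
probability for some $r$. The set $E_-+\HH_0$ is invariant under $\HH_0$. By the
Gaussian zero-one law \cite[Theorem 2.5.2]{Bog}, a measurable set invariant under
rational multiples of an orthonormal basis of the Cameron--Martin space has
probability $0$ or $1$. Thus $E_-+\HH_0$ has probability $1$ and meets $E_+$, which
is a contradiction. Hence $X$ is almost surely constant on $E$. We conclude by
letting $\phi$ range over a countable dense family.

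\smallskip

(iii) Let $\vec F_N=(\jb{u_N,\phi_1},\dots,\jb{u_N,\phi_j})$ with $\phi_i\ge0$, and
let $\vec F$ be the corresponding vector for $u$. Let $h\in\HH_0$. By tightness and
Proposition \ref{PROP:resp}, $\W_N(\xi)\to0$ in probability for each $\phi_i$. By
the Cameron--Martin theorem, the same holds for $\W_N(\xi+h)$, and
$T_N(\xi+h)>T$ whp. For bounded Lipschitz $\Psi$, \eqref{shift} therefore gives
\[
\E\Big[\Psi(\vec F_N)\big(e^{\jb{\xi,h}-\frac12\|h\|_{L^2}^2}-1\big)\Big]
=\E\big[\Psi(\vec F_N(\xi+h))-\Psi(\vec F_N(\xi))\big]\longrightarrow0 .
\]
The law of $\xi$ is fixed, so we may pass to the limit on the left. The
exponentials with $h\in\HH_0$ span a dense subspace of the square-integrable
functions of $\xi$. Hence $\E[\Psi(\vec F)\,|\,\xi]$ is constant, and $u$ is
independent of $\xi$.\qed

\begin{thebibliography}{99}

\bibitem{Ball} K.~Ball, \emph{The reverse isoperimetric problem for Gaussian
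measure}, Discrete Comput. Geom. 10 (1993), 411--420.

\bibitem{Bog} V.I.~Bogachev, \emph{Gaussian measures}, Math. Surveys Monogr. 62,
Amer. Math. Soc., 1998.

\bibitem{CW} A.~Carbery, J.~Wright, \emph{Distributional and $L^q$ norm
inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8
(2001), 233--248.

\bibitem{Deya1} A.~Deya, \emph{On a non-linear 2D fractional wave equation}, Ann.
Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 477--501.

\bibitem{Deya2} A.~Deya, \emph{On ill-posedness of nonlinear stochastic wave
equations driven by rough noise}, arXiv:2112.08758.

\bibitem{GH} M.~Gerencs\'er, Y.-S.~Hsu, \emph{Variance renormalisation in
regularity structures -- the case of $2d$ gPAM}, arXiv:2602.17369.

\bibitem{GT} M.~Gerencs\'er, F.~Toninelli, \emph{Weak coupling limit of KPZ with
rougher than white noise}, arXiv:2406.08364.

\bibitem{GKO} M.~Gubinelli, H.~Koch, T.~Oh, \emph{Paracontrolled approach to the
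three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity},
J. Eur. Math. Soc. 26 (2024), 817--874.

\bibitem{Hairer} M.~Hairer, \emph{Renormalisation in the presence of variance
blowup}, arXiv:2401.10868.

\bibitem{HRW} M.~Hairer, M.D.~Ryser, H.~Weber, \emph{Triviality of the 2D
stochastic Allen--Cahn equation}, Electron. J. Probab. 17 (2012), no. 39.

\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert spaces}, Cambridge Tracts in
Math. 129, Cambridge Univ. Press, 1997.

\bibitem{LLLOT} G.~Li, J.~Li, S.~Liu, T.~Oh, N.~Tzvetkov, \emph{Probabilistic
well-posedness of dispersive PDEs beyond variance blowup II: quadratic nonlinear
wave equation}, arXiv:2611.30936.

\bibitem{LLOT} G.~Li, J.~Li, T.~Oh, N.~Tzvetkov, \emph{Probabilistic well-posedness
of dispersive PDEs beyond variance blowup I: Benjamin--Bona--Mahony equation},
arXiv:2509.02344.

\bibitem{Naz} F.~Nazarov, \emph{On the maximal perimeter of a convex set in $\R^n$
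with respect to a Gaussian measure}, Geometric aspects of functional analysis,
Lecture Notes in Math. 1807, Springer, 2003, 169--187.

\bibitem{OO} T.~Oh, M.~Okamoto, \emph{Comparing the stochastic nonlinear wave and
heat equations: a case study}, Electron. J. Probab. 26 (2021); arXiv:1908.03490.

\bibitem{OT} T.~Oh, N.~Tzvetkov, \emph{On probabilistic ill-posedness},
arXiv:2607.07628.

\bibitem{YZ} B.~Yordanov, Q.S.~Zhang, \emph{Finite-time blowup for wave equations
with a potential}, SIAM J. Math. Anal. 36 (2005), 1426--1433.

\bibitem{Zhang} Q.S.~Zhang, \emph{A blow-up result for a nonlinear wave equation
with damping: the critical case}, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001),
109--114.

\end{thebibliography}

\end{document}
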